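# A short proof of the source unfolding from a convex curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itoh, O'Rourke and Vîlcu stated that a convex polyhedron unfolds in one piece, without overlap, when it is cut essentially along the cut locus of a closed convex curve that "lives on a cone" to both sides. We prove this for every closed convex polygonal curve, with no cone hypothesis, using one comparison triangle and elementary trigonometry. The point where the curve is opened has to be chosen differently from the original construction, which can overlap. We also show that the auxiliary "half unfolding" theorem of that paper fails for nonconvex curves, wherever they are opened.

## 1. Introduction

Let $P$ be the surface of a convex polyhedron. A simple closed polygonal curve $Q\subset P$ divides it into two closed discs $D$ and $E$. The curve is *convex* (to the side $D$) if all its angles in $D$ are at most $\pi$. A *projection* is a shortest path from a point to $Q$, and its endpoint on $Q$ is its *foot*. The *cut locus* $C$ is the closure of the set of points with more than one projection.

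### Previous results

The source unfolding from a point is classical [SS]. Itoh, O'Rourke and Vîlcu [IOV] extended it to curves. Their hypothesis is that $Q$ *lives on a cone*: a one-sided neighbourhood of $Q$ embeds isometrically in a cone, around the apex. They also require that every generator of the cone meets $Q$ once. They state two theorems.

* **Half unfolding** [IOV, Theorem 1]. If these conditions hold on one side, that half of $P$ unfolds without overlap. The cuts are the edges of its cut locus not incident to $Q$, and one more segment, which we call the *seam*. The seam ends at the point of $Q$ nearest to the apex.
* **Full unfolding** [IOV, Theorem 2], the main theorem. If $Q$ is convex and the conditions hold on both sides, additional cuts permit joining the halves into one simple polygon.

Their argument builds a second cut locus on the cone and divides both surfaces into "peels" and "subpeels". It compares these along an Euler tour of the cut locus, using an inductive chain of comparison triangles. The cones come from [OV].

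I know of no other proof for these cuts. The sun unfolding of Demaine and Lubiw [DL] also starts from a convex curve. On the convex side, however, it cuts shortest paths from the vertices rather than the cut locus. The simplified proofs of Kiazyk and Lubiw [KL] concern star unfoldings.

### What is new

1. We give a short proof of the full unfolding theorem **for every convex $Q$** (Sections 2 and 3). It needs no supporting cones, peels, traversal of the cut locus, or induction, and it uses no lemma of [IOV] or [OV].
2. The same proof gives the half unfolding for a convex side, with a suitably placed seam. This covers both halves of a simple closed quasigeodesic, that is, a curve convex to both sides.
3. The half unfolding theorem **is false as stated** (Section 4). The seam prescribed in [IOV] can cause overlap even for a convex curve. For a nonconvex curve, overlap can occur wherever the curve is opened. So both the change of seam and the convexity assumption in item 2 are needed.

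As in [IOV, IOV10], "simple polygon" means a single non-overlapping piece. Precisely, the cuts form a tree containing all vertices of $P$, and the complementary open disc develops injectively into the plane. As in [IOV], cuts may include parabolic arcs, and the two banks of a cut may touch.

## 2. The cuts and the theorem

In Sections 2 and 3, $Q$ is convex to the side $D$. A *corner* is a point of $Q$ where at least one of the two angles differs from $\pi$. If there is none, declare an arbitrary point to be a corner. The corners divide $Q$ into *sides*.

Write the angles at a corner $q$ as $\pi-\tau(q)$ in $D$ and $\pi+\beta(q)$ in $E$. Convexity of $Q$ gives $\tau\ge0$, and convexity of $P$ gives $\beta\le\tau$. Put
$$\alpha=\sum_q\tau(q).$$
By Gauss–Bonnet, $2\pi-\alpha$ is the total curvature inside $D$, so $0\le\alpha\le2\pi$.

We use the standard description of the cut locus, which is needed to define the unfolding at all (see [SS, ST] for background).

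* A projection makes an angle of at least $\pi/2$ with both directions of $Q$. It is therefore perpendicular to $Q$, except at corners with $\beta>0$, where the projections in $E$ form a *fan* of angle $\beta$.
* The projection of a point outside $C$ can be prolonged, as a projection, until it reaches $C$.
* $C$ is the union of finite trees $C_D\subset D$ and $C_E\subset E$. They contain all vertices of $P$ not on $Q$, and we count these vertices as nodes. The edges of $C_D$ are straight. Each tree meets $Q$ exactly at the corners whose angle on its side is less than $\pi$, and ends there with the angle bisector.

Behind this description are two facts. The distance to $Q$ is locally a minimum of finitely many distances to unfolded sides and corners (only sides, in $D$). Also, pushing points along projections retracts each disc onto its part of $C$.

Choose a corner $q_0$ with $\tau(q_0)>0$, or any corner if $\alpha=0$. A **source cut opened at $q_0$** is the union $T$ of the following two sets.

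* **In $D$:** the tree $C_D$ with its edges incident to $Q$ removed, together with one seam ending at $q_0$. The seam is the edge of $C_D$ at $q_0$. If $\alpha=0$, it is the projection from $C_D$ to $q_0$.
* **In $E$:** all of $C_E$, together with one projection from $C_E$ to each corner with $\beta\ge0$.

These are the cuts of [IOV], except for the position of the seam and the explicit inclusion of corners with $\beta=0$. The two sets are trees meeting only at $q_0$. So $T$ is a tree containing all vertices of $P$, and $P\setminus T$ is a flat open disc.

> **Theorem.** For every simple closed convex polygonal curve $Q$ on $P$, there is a source cut $T$ such that $P\setminus T$ develops injectively into the plane. If $\alpha\le\pi$, every source cut has this property.

We need one classical result [BBI, Chapters 4 and 10].

**Triangle comparison (Alexandrov–Toponogov).** Consider a sphere glued from planar polygons, with total angle at most $2\pi$ at every point. Take a triangle of shortest paths on it, and the planar triangle with the same side lengths. Each planar angle is at most the corresponding angle on the surface. Each planar median is at most the surface distance from the corresponding vertex to the midpoint of the opposite side.

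## 3. Proof

We draw $Q$ in the plane and lay every projection along the corresponding normal. Lemma 1 will separate normals whose directions differ by at most $\pi$. Lemma 2 chooses the seam so as to separate the others.

### 3.1. Developing the curve

Parametrize $Q$ periodically by arclength, with period $L$ and with $D$ on the left. Let $\gamma:\mathbb R\to\mathbb R^2$ be the polygonal line with the same side lengths that turns left by $\tau(q)$ at each corner $q$.

Write $N(\theta)=(\cos\theta,\sin\theta)$. Follow the angle $\theta\in\mathbb R$ of the right-hand (outer) normal of $\gamma$. It is constant along each side, increases through a closed interval of length $\tau(q)$ at a corner $q$, and gains $\alpha$ per period. Call $(s,\theta)$ a *flag* if $\theta$ is one of its values at $\gamma(s)$. For a flag, put
$$h(\theta)=\langle\gamma(s),N(\theta)\rangle,\qquad \ell_\theta(z)=h(\theta)-\langle z,N(\theta)\rangle .$$
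The function $h$ is well defined and continuous. The number $\ell_\theta(z)$ is the signed distance from $z$ to the tangent line with normal $N(\theta)$, positive on the inner side.

### 3.2. An inscribed disc stays inside for half a turn

**Lemma 1.** *Let $(s,\theta)$ be a flag. Suppose that $t=0$, or that $Q(s)$ is the foot of a projection of length $t>0$ in $D$. Then*
$$\ell_\varphi\bigl(\gamma(s)-tN(\theta)\bigr)\ge t\qquad\text{whenever }|\varphi-\theta|\le\min(\pi,\alpha).$$

*Proof.* The case $\varphi=\theta$ is trivial. By symmetry and continuity, we may assume that $\delta=\varphi-\theta$ satisfies $0<\delta<\min(\pi,\alpha)$.

Take a flag $(u,\varphi)$. The arc $\gamma[s,u]$ turns by less than $\pi$. So it is a convex arc in the wedge $\{\ell_\theta\ge0,\ \ell_\varphi\ge0\}$, running from one side of the wedge to the other. The wedge has angle $\pi-\delta$. Let $w$ be its apex and $b=|w-\gamma(s)|$. Then
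$$\ell_\varphi\bigl(\gamma(s)-tN(\theta)\bigr)=b\sin\delta+t\cos\delta,$$
so the claim is equivalent to
$$t\le b\cot(\delta/2).\tag{1}$$

This is clear if $t=0$. Otherwise let $xp$ be the given projection, with foot $p=Q(s)$. The curve $\gamma$ does not turn at $s$, and $\delta<\alpha$, so $u<s+L$. Thus $Q[s,u]$ is a simple arc.

*Fill in the corner.* Glue to $D$ the planar region between $\gamma[s,u]$ and $w$, along the part of the arc that runs through the interior of the wedge. If the arc passes through $w$, there is nothing to glue. Call the resulting disc $D'$.

Every new interior point of $D'$ has total angle $2\pi$. All boundary angles are at most $\pi$, and the angle at $w$ is at most $\pi-\delta$. The boundary of $D'$ contains a segment $pw$ of length $b$. The distance from $x$ to $\partial D'$ is still $t$, because every path from $x$ to $\partial D'$ meets $Q$.

*Double.* Glue $D'$ to its mirror image along the boundary. This gives a sphere with total angle at most $2\pi$ everywhere. Let $x^*$ be the mirror image of $x$. Every path from $x$ to $x^*$ meets $\partial D'$, so $xpx^*$ is a shortest path, with length $2t$ and midpoint $p$.

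The triangle $xwx^*$ is isosceles. Its angle at $w$ is at most half the total angle there, hence at most $\pi-\delta$. By triangle comparison, the planar isosceles triangle with the same sides has base $2t$, apex angle at most $\pi-\delta$, and height at most $b$. Therefore $t\le b\tan\frac{\pi-\delta}{2}$, which is (1). ∎

### 3.3. Where to open the curve

This step is needed only if $\alpha>\pi$. The rigid motion taking $\gamma(s)$ to $\gamma(s+L)$ has rotation angle $\alpha$. If $\alpha<2\pi$, it has a fixed point. If $\alpha=2\pi$, then $D$ is flat, $\gamma$ closes up, and the motion is the identity. In both cases, put the origin at a fixed point. Then
$$h(\theta+\alpha)=h(\theta).$$
Let $R$ be the largest distance from a point of $D$ to $Q$.

**Lemma 2.** *If $\alpha>\pi$, there is an angle $\psi$ such that*
$$h(\theta)+h(\theta')\ge2R\qquad\text{whenever }\ \psi\le\theta\ \text{ and }\ \theta+\pi<\theta'\le\psi+\alpha .$$

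*Proof.* Take a projection of length $R$ in $D$, with flag $(s_*,\theta_*)$ at its foot. Write its developed endpoint in polar form:
$$\gamma(s_*)-RN(\theta_*)=cN(\psi),\qquad c\ge0,\quad|\psi-\theta_*|\le\pi .$$
Put $H(x)=h(\psi+x)-R$. This function has period $\alpha$. Lemma 1 says that
$$H(x)\ge c\cos x$$
on a closed interval $I$ of length $2\pi$ containing $0$.

We must show that $H(x)+H(y)\ge0$ when $0\le x$ and $x+\pi<y\le\alpha$. We may assume $[0,\pi]\subset I$; otherwise replace $H(\cdot)$ by $H(-\,\cdot)$ and $(x,y)$ by $(\alpha-y,\alpha-x)$.

Then $x\in I$. Also $y$ or $y-\alpha$ lies in $I$, because $y>\max I$ implies $\min I<y-\alpha\le0$. Since
$$0\le\alpha-y\le2\pi-y<\pi-x\le\pi,$$
both $\cos y$ and $\cos(y-\alpha)$ are at least $-\cos x$. Hence $H(x)+H(y)\ge c\cos x-c\cos x=0$. ∎

If $\alpha\le\pi$, take any source cut, and shift the parameter so that $q_0=Q(0)$.

If $\alpha>\pi$, take the corner of $\gamma$ whose interval of normal angles $[\theta^-,\theta^+]$ satisfies $\theta^-<\psi\le\theta^+$. Shift the parameter so that this corner is $\gamma(0)$, and let $q_0=Q(0)$. If $q_0$ has a fan, its angle is at most $\theta^+-\theta^-$. Cut the fan so that the part next to the first side has angle at most $\theta^+-\psi$, and the part next to the last side has angle at most $\psi-\theta^-$. Cut all other fans arbitrarily.

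### 3.4. A formula for the unfolding

Let $U=P\setminus(T\cup C)$, a dense open subset of $P\setminus T$. Give each $x\in U$ a *label* $(s,\theta,t)$ as follows.

* $Q(s)$ is the foot of $x$, with $0\le s\le L$.
* $t$ is the distance from $x$ to $Q$, taken positive in $D$ and negative in $E$.
* $\theta$ is the normal angle at $s$. A fan is cut into two parts, each of which stays attached to its adjacent side. There $\theta$ continues from its value on that side, by the angle measured in the fan. At $q_0$ the two parts have $s=0$ and $s=L$.

Since $\beta\le\tau$, the pair $(s,\theta)$ is always a flag, and distinct points have distinct labels. The angles of any two labels differ by at most $\alpha$. When $\alpha>\pi$, our choice of cut puts them all in $[\psi,\psi+\alpha)$. Define
$$\Phi(x)=\gamma(s)-tN(\theta).$$

The map $\Phi$ is a local isometry: $(s,t)$ are Cartesian coordinates over a side, and $(\theta,-t)$ are the adjoining polar coordinates in a fan.

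It also extends across the uncut edge of $C_D$ at any corner $q\ne q_0$. Indeed, $D$ and $\gamma$ have the same angle at $q$, so the images of the two banks of this edge agree near $q$. The edge is straight, so they agree along its whole length.

Thus $\Phi$ extends to the development of $P\setminus T$. A local isometry between surfaces that is injective on a dense open set is injective. So it remains to prove injectivity on $U$.

### 3.5. Injectivity

If $x\in U$ has label $(s,\theta,t)$ and $z=\Phi(x)$, then
$$\ell_\theta(z)=t,\qquad \ell_\varphi(z)>t\quad\text{for }0<|\varphi-\theta|\le\min(\pi,\alpha).\tag{2}$$
To see the inequality, consider the affine function $r\mapsto\ell_\varphi(\gamma(s)-rN(\theta))-r$. Its slope is $\cos(\varphi-\theta)-1<0$. By Lemma 1 it is nonnegative at some $r>t$: take $r=0$ if $t<0$, and otherwise prolong the projection of $x$ slightly into $D$. So it is positive at $t$.

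Suppose two points with labels $(s,\theta,t)$ and $(s',\theta',t')$ have the same image $z$, where $\theta\le\theta'$.

**Case 1: $\theta=\theta'$.** Then $t=\ell_\theta(z)=t'$, so $\gamma(s)=\gamma(s')$. Since $\gamma$ is straight between $s$ and $s'$, we get $s=s'$. The two points coincide.

**Case 2: $0<\theta'-\theta\le\pi$.** Applying (2) to each point gives $t'=\ell_{\theta'}(z)>t$ and $t=\ell_\theta(z)>t'$, a contradiction.

**Case 3: $\theta'-\theta>\pi$.** Then $\alpha>\pi$ and $0<\alpha-(\theta'-\theta)<\pi$. So we can apply (2) the other way round the curve:
$$\ell_{\theta'-\alpha}(z)>\ell_\theta(z),\qquad \ell_{\theta+\alpha}(z)>\ell_{\theta'}(z).$$
Add these inequalities. The terms in $h$ cancel by periodicity. With $\mu=(\theta+\theta')/2$ and $\eta=(\theta'-\theta)/2$, what remains is
$$\bigl(\cos\eta-\cos(\alpha-\eta)\bigr)\,\langle z,N(\mu)\rangle>0 .$$
The first factor is nonnegative, because $\eta<\alpha-\eta\le2\pi-\eta$. Hence $\langle z,N(\mu)\rangle>0$. Since $\cos\eta<0$, Lemma 2 gives
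$$t+t'=h(\theta)+h(\theta')-2\cos\eta\,\langle z,N(\mu)\rangle>2R .$$
But $t,t'\le R$. This contradiction proves the Theorem. ∎

Restricting $\Phi$ to $D$ gives the half unfolding of a convex side. When $\alpha\le\pi$, Case 3 does not arise, and Cases 1 and 2 do not depend on where $Q$ is opened. In that range the seam of [IOV] also causes no overlap.

## 4. Counterexamples to the original half theorem

This section is not used in the proof above. Both examples rely on a familiar local overlap, in which a cut makes an acute turn after leaving a vertex of small curvature (compare [O'R] and the overlap gadget of [MIT]).

### The construction

Let $K$ be the regular octagon with centre $O=(0,0)$ and consecutive vertices
$$F=N(-\pi/4),\qquad A=N(0),\qquad B=N(\pi/4).$$
Let $K'=\lambda K$, with $\lambda>1$ close to $1$. Let $M$ be the midpoint of $AB$, and put $g=\lambda M$.

To *pinch* the plane at a vertex $V$ of $K$ by $\omega\in(0,\pi/4]$, delete the wedge of angle $\omega$ with apex $V$ that is bisected by the prolongation of $OV$, and glue its two sides together.

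By symmetry, $K'$ closes up to a disc, and the planar distance to $\partial K'$ descends to a 1-Lipschitz function on this disc. Since $\omega\le\pi/4$, the perpendiculars from points of $K$ to their nearest sides of $K'$ survive. They are therefore still the projections.

Each example pinches the plane at two points by the same angle $\omega$. The result is a flat strip with a sector of angle $\pi-\omega$ attached along each of its two boundary lines. This surface is isometric to the roof $z=-k\max(|y|,|x|-d)$ for suitable $k,d>0$. Truncating the roof by a low horizontal plane places the example on a convex polyhedron.

### The overlap

Suppose $B$ is pinched by $\omega$, and no other vertex of $K$ is pinched except possibly $A$. Let $J$ be the open boundary arc that starts at $g$, passes the pinch at $B$, goes round the octagon, and ends just past the midpoint of the side $\lambda(FA)$.

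*If the boundary is opened at a point outside $J$, the unfolding overlaps.*

Indeed, the position of each projection is determined by the development of the boundary. Hold the triangle $OAF$ fixed. Developing $J$ closes the wedge at $B$, so the triangle $OMB$ is rotated counterclockwise about $B$ by $\omega$. Its tip $O$ moves to
$$Y=2\sin(\omega/2)\,N(-\pi/4+\omega/2).$$
The direction of $Y$ lies strictly between those of $F$ and $A$, and $|Y|\le2\sin(\pi/8)<\cos(\pi/8)$. So $Y$ is interior to $OAF$, and the two triangles overlap near $Y$.

### Example 1: a convex curve for which the original seam fails

Pinch at both $A$ and $B$ by $\pi/4$. Let $D$ be the pinched $K'$ and $Q=\partial D$. Then $Q$ is convex, with $\alpha=3\pi/2$, and passes through no vertex. It therefore belongs to the class treated in [IOV].

Its cone is obtained by vertex merging [OV, Lemma 2]. Slit $D$ along $AB$. Insert two isosceles triangles with base $AB$ and base angles $\pi/8$, glued to each other along their legs. Their common tip is the apex $a$.

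A path from $a$ to $Q$ must first reach a bank of the slit, and the nearest such points are the two copies of $M$. All points of $AB$ have the same distance to $Q$ in $D$, and the foot of $M$ is $g$. Hence $g$ is the unique point of $Q$ nearest to $a$.

So [IOV] opens $Q$ at $g$; its cuts in $D$ are $OA$, $OB$ and $Og$. Since $g\notin J$, the unfolding overlaps.

The step of [IOV] that fails is the peel nesting lemma. The projection $Og$ is longer than $ag$, so on the cone it would run past the apex.

### Example 2: a nonconvex curve that overlaps wherever it is opened

Let $K''$ and $B''$ be the images of $K'$ and $B$ under the half-turn about $A$. The octagons $K'$ and $K''$ meet in a small rhombus around $A$. Pinch at $B$, and symmetrically at $B''$, by a small angle $\omega$. Let $D$ be the pinched $K'\cup K''$ and $Q=\partial D$.

First we check the hypothesis of [IOV, Theorem 1]. By symmetry, advancing the development of $Q$ by half a period is a rotation by $\pi-\omega$ about some point $a$. As $\omega\to0$, the development tends to $\partial(K'\cup K'')$, and $a$ tends to $A$. The point $A$ lies strictly on the inner side of every side line of $K'\cup K''$.

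So for small $\omega$, the point $a$ lies strictly on the inner side of every developed side. The angles that these sides subtend at $a$ over one period add up to $2\pi-2\omega$. The triangles joining $a$ to the sides glue to a piece of a cone. The curve $Q$ lives on this cone, and every generator meets it once.

Next we find the overlap. Points of $K$ near $O$, including $Y$, have their feet near midpoints of sides of $K'$. These feet remain on $Q$, so adding $K''$ does not change the projections of those points. The overlap argument therefore applies to $J$, and by symmetry to its half-turn image $J''$. These two arcs are disjoint. Wherever $Q$ is opened, one of them stays intact, and the unfolding of $D$ overlaps.

## Credit

The cuts, and the idea of attaching the second half along the outer normals of the developed curve, are from [IOV]. Rays with monotonically turning directions also underlie [DL]. Doubling a disc with convex boundary is a classical device of Alexandrov, used in this setting in [OV].
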